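\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cigar}{\textnormal{Cigar}}

\begin{document}

\title[Geodesic loops and O(2)-symmetry]{Geodesic loops and the O(2)-symmetry of 3D steady gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's theorem that three-dimensional steady gradient Ricci solitons are $O(2)$-symmetric. It also recovers her characterization of the Bryant soliton by its asymptotic cone. The velocity of the shortest geodesic loop serves as an approximating Killing field, and one integration by parts shows that it can be corrected to an exact one.
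\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
A \emph{steady gradient Ricci soliton} is a complete connected Riemannian manifold $(M,g)$ with a function $f$ such that
\[
\Ric=\nabla^2f .
\]
The known simply connected non-flat examples in dimension 3 are $\R\times\cigar$ \cite{cigar}, the Bryant soliton, and the flying wings of Lai \cite{Lai-wing}. The Bryant soliton blows down to a ray, and a flying wing blows down to a sector with angle in $(0,\pi)$.

Following \cite{Lai}, we call a 3-manifold \emph{$O(2)$-symmetric} if $O(2)$ acts on it effectively by isometries, fixing a complete geodesic $\Gamma$, and off $\Gamma$ the metric is a warped product whose circle fibers are the orbits. Our purpose is to give a simple proof of the main theorem of \cite{Lai}.

\begin{theorem}[Lai]\label{t: main}
Let $(M,g,f)$ be a non-flat 3D steady gradient Ricci soliton. If its sectional curvature is positive, then it is $O(2)$-symmetric. Otherwise its universal cover is the $O(2)$-symmetric soliton $\R\times\cigar$.
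\end{theorem}

The second alternative is classical. One has to pass to the cover there, since no reflection fixing the axis descends to the quotient by a generic screw motion. We make no assumption on collapsing, on asymptotics, or on critical points of $f$. Two more theorems of \cite{Lai} are proved along the way.

\begin{theorem}[Lai]\label{t: ray}
A positively curved 3D steady gradient Ricci soliton whose asymptotic cone is a ray is a rescaled Bryant soliton.
\end{theorem}

\begin{theorem}[Lai]\label{t: crit}
The potential of a positively curved 3D steady gradient Ricci soliton has a critical point.
\end{theorem}

As in \cite{Lai}, we use Brendle's classification of non-collapsed solitons \cite{Brendle}. The other results we quote are standard and are listed in Section \ref{s: pre}. None comes from \cite{Lai,Lai-wing}.

\subsection{Outline of difficulties and proofs}
The only earlier proof of Theorem \ref{t: main} that we know is the original one. It compares the error $\LL_Ug$ of an approximating Killing field $U$ pointwise with the scalar curvature $R$. Since $R$ may be exponentially small, $U$ must be exponentially accurate, at a rate beyond a sharp threshold. This calls for two-sided curvature bounds, heat kernel estimates, a symmetry improvement theorem, surgeries, and a double induction with the harmonic map heat flow.

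We measure the error in $L^1$ instead, and show that
\[
\int_{\{f\le T\}}|\LL_Ug|=o(T)
\]
is the accuracy needed. Explicit vector fields achieve it, so all of the tools just listed can be dropped. We also do without rescaled limits, the classification of ancient flows on surfaces, circle fibrations, and the construction of the two edges. The finer asymptotic statements \cite[Theorems 1.5--1.7]{Lai} are neither used nor reproved.

\textbf{Section \ref{s: asymp}.} Let $\ell(x)$ be the length of the shortest geodesic loop at $x$. Where this loop is short compared with the curvature scale, $\ell^{-2}$ is a subsolution of a drift Laplacian. The maximum principle then shows that a soliton with $R\to0$ is non-collapsed, and it leads to Theorem \ref{t: crit}. Studying the evolution of loop length goes back to Hamilton's approach to the little loop lemma \cite[\S15]{Ham}. What makes it work here is that the holonomy of the loop almost fixes $\nabla f$.

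\textbf{Section \ref{s: curv}.} If $R\not\to0$, the level sets of $f$ are long spheres of bounded width. By Gauss--Bonnet, the region where $R$ is small carries a small share of $\int R$. We also show that $R$ decays quadratically in a cone.

\textbf{Section \ref{s: approx}.} Where $R$ is small, the mean $U$ of the initial and final velocities of the shortest loop satisfies $|\LL_Ug|\le CR$. Elsewhere we use a multiple of $\nabla f\times\nabla\log R$. That short loops produce approximate symmetries is familiar from the collapsing theory of Cheeger and Gromov \cite{CG}.

\textbf{Section \ref{s: killing}.} We correct $U$ by solving a linear equation, as in Brendle's method \cite{Brendle}, and estimate the new Lie derivative in $L^1$. The divergence structure behind this estimate is known. It underlies the rigidity theorems of Deruelle \cite{Der} and Catino--Mastrolia--Monticelli \cite{CMM}, and the decrease of heat kernel mass in \cite[\S7]{Lai}. The closest result is Fang's vanishing theorem for integrable solutions of the drift Lichnerowicz equation in dimension 4 \cite{Fang}, which is applied there after an iterated symmetry improvement. Our estimate allows the $L^1$ norm to grow sublinearly.

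\textbf{Section \ref{s: O2}.} We pass from a Killing field to an $O(2)$-action by showing that its twist vanishes. This follows the plan of \cite[\S9]{Lai}.

\section{Preliminaries}\label{s: pre}

\subsection{Quoted results}
Besides comparison geometry, Cheeger--Gromov compactness and interior elliptic estimates, we use the following.

\begin{enumerate}
\item[(A)] A 3D steady gradient soliton has $\sec\ge0$ \cite{Chen}. If it is non-flat, then either $\sec>0$ or its universal cover is $\R\times\cigar$. A 2D steady gradient soliton with bounded non-negative curvature is flat or a cigar. See \cite{cigar,Ham,CLN}.
\item[(B)] A complete non-compact manifold with $0<\sec\le k$ is diffeomorphic to $\R^n$ and has injectivity radius at least $\pi/\sqrt k$; see \cite{GM} and \cite[Appendix B]{CK}. The same bound holds on a 2-sphere with $0<\sec\le k$ \cite{Kl}.
\item[(C)] Shi's estimates \cite[\S13]{Ham}: if a complete Ricci flow has $|\Rm|\le Q\le r^{-2}$ on $B_{g(0)}(x,r)\times[-r^2,0]$, then $|\nabla\Rm|\le CQr^{-1}$ and $|\nabla^k\Rm|\le C_kr^{-2-k}$ at $(x,0)$.
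\item[(D)] Brendle's theorem \cite{Brendle}: a non-flat 3D steady gradient soliton is a rescaled Bryant soliton if there is $c>0$ such that every ball $B(x,r)$ on which $R\le r^{-2}$ has volume at least $cr^3$.
\end{enumerate}

\subsection{Soliton identities}
By (A) we assume from now on that $\sec>0$. Then $f$ is strictly convex, $M\cong\R^3$, and $0<\Ric<\frac R2g$. After scaling, Hamilton's identities read
\begin{equation}\label{e: id}
R+|\nabla f|^2=1,\qquad \nabla R=-2\Ric(\nabla f),\qquad Lf=1,\qquad LR=-2|\Ric|^2,
\end{equation}
where $L=\Delta+\nabla_{\nabla f}$. In particular $|\nabla\log R|\le1$, and the injectivity radius is at least $1$. The letters $c,C$ denote positive constants that may depend on the soliton.

Let $\phi_s$ be the flow of $\nabla f$. Then $R$ decreases along $\phi_s$, and $\phi_{-s}$ is 1-Lipschitz for $s\ge0$. Applying (C) to the Ricci flow $\phi_{-t}^*g$ gives
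\begin{equation}\label{e: shi}
|\nabla\Rm|\le CR,\qquad\text{and}\qquad |\nabla^k\Rm|(x)\le C_kr^{-2-k}\ \text{ if $R\le r^{-2}$ on $B(x,r)$}.
\end{equation}

For $t>\inf f$ the level set $\Sigma_t=\{f=t\}$ is a complete smooth surface with unit normal $\nu=\nabla f/|\nabla f|$. Let $K$ be its Gauss curvature, and let $\kappa$ be the sectional curvature of $M$ on its tangent plane. By the Gauss equation,
\begin{equation}\label{e: gauss}
\kappa=\frac R2-\Ric(\nu,\nu),\qquad K=\kappa+\frac{\det(\Ric|_{T\Sigma_t})}{|\nabla f|^2}\ge\kappa>0 .
\end{equation}
So each component of $\Sigma_t$ is a sphere or a plane. If $f$ has a critical point, then this point is unique, $f$ grows linearly, and each $\Sigma_t$ is a sphere. If $f$ has none, then all components are planes, since a compact one would enclose an extremum of $f$.

\subsection{Metric comparisons}
Fix $o\in M$, and put $d=d(o,\cdot)$ and $F=f-f(o)\le d$. For $x\ne o$ let $e\in T_xM$ be the final unit tangent of a minimizing geodesic from $o$ to $x$. Convexity of $f$ gives the first inequality below, and the other two follow from it and \eqref{e: id}:
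\begin{equation}\label{e: convex}
\langle\nabla f,e\rangle\ge\frac Fd,\qquad R\le\frac{2(d-F)}d,\qquad |e-\nabla f|^2\le\frac{2(d-F)}d .
\end{equation}
By Toponogov's hinge comparison,
\begin{equation}\label{e: support}
d(\exp_xw)\le|d(x)e+w|\le d(x)+\langle e,w\rangle+\frac{|w|^2}{2d(x)} .
\end{equation}
Near $x$ we write $\hat d(\exp_xw)=|d(x)e+w|$. This smooth function touches $d$ from above at $x$, where $\nabla\hat d=e$ and $\Delta\hat d=2/d$.

\section{Asymptotic geometry at infinity}\label{s: asymp}

\subsection{Classification of asymptotic limits}
If $x_i\to\infty$, a subsequence of $(M,g,f-f(x_i),x_i)$ converges smoothly to an orientable soliton satisfying \eqref{e: id}. We call it an \emph{asymptotic limit}. No rescaling is involved. We pass to subsequences without further mention.

\begin{lem}\label{l: limits}
Every asymptotic limit is one of the following:
\begin{enumerate}
\item $\R^3$, with a linear potential of slope $1$;
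\item $\R^2\times S^1_l$, with a circle of length $l$ and a potential that is linear of slope $1$ on $\R^2$;
\item $\R\times\cigar_a$, where $0<a\le1$, $a^2+b^2=1$, and
\begin{gather*}
g=dz^2+dr^2+\tfrac4{a^2}\tanh^2(\tfrac{ar}2)\,d\theta^2,\qquad R=a^2\cosh^{-2}(\tfrac{ar}2),\\
f=bz+2\log\cosh(\tfrac{ar}2)+\textnormal{const}.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Fix $o$ and put $d_i=d(o,x_i)$. The segments $ox_i$ converge to a ray $\sigma$, and $d(x_i,\sigma(d_i))/d_i\to0$ by hinge comparison. So for $q_i=\sigma(2d_i)$ the comparison angle $\widetilde\measuredangle ox_iq_i$ tends to $\pi$, and the segments $x_io$ and $x_iq_i$ converge to the two halves of a line. The limit thus splits off $\R$. The potential is affine along this factor, so by (A) the other factor is a cigar or is flat. A flat torus would be a regular level set of the limit potential. Then some $\Sigma_t$ would have a torus component, contrary to \eqref{e: gauss}.
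\end{proof}

Except in case (3) with $b=0$, the limit potential has no critical point. The level sets of $f$ through $x_i$ then converge smoothly to a level set of the limit. This is a flat plane, a flat cylinder, or a graph over the cigar with a cylindrical end. Its intrinsic balls satisfy
\begin{equation}\label{e: growth}
\lim_{r\to\infty}\frac{\operatorname{Area}B(r)}r=\infty,\quad 2l,\quad \frac{4\pi}a\qquad\text{in cases (1), (2), (3)}.
\end{equation}

\subsection{A maximum principle for geodesic loops}
Let $\ell(x)\in[1,\infty]$ be the least length of a non-constant geodesic loop at $x$; a corner at $x$ is allowed. Loops of bounded length subconverge to loops, so $\ell^{-2}$ is upper semicontinuous. A loop without conjugate points persists under small changes of the base point and the metric, by the implicit function theorem. Hence $\ell(x_i)\to\infty$ in case (1) of Lemma \ref{l: limits}, and $\ell(x_i)\to l$ in case (2).

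In this subsection we use the operator $P=\Delta+\frac12\nabla_{\nabla f}$.

\begin{lem}\label{l: loop}
Let $c$ be a geodesic loop at $x$ of length $\ell=\ell(x)$, along which $R\le\frac1{100}\ell^{-2}$. Then there is a smooth function $\hat\ell$ near $x$ that touches $\ell(\cdot)$ from above at $x$ and satisfies $P(\hat\ell^{-2})\ge0$ at $x$.
\end{lem}

\begin{proof}
The loop has no conjugate points. Let $\hat\ell(y)$ be the length of the nearby loop at $y$. Parametrize $c$ by arc length, let $\Pi_s$ be parallel transport along it, and put
\[
A=\Pi_\ell\in SO(T_xM),\qquad \xi=c'(0),\qquad I=\int_c\Ric(c',c')\le\frac1{200\ell}.
\]
The first variation formula and the soliton equation give
\[
\nabla\hat\ell=A\xi-\xi,\qquad\langle\nabla f,\nabla\hat\ell\rangle=I .
\]
Since $A$ is a rotation, $S=(A-\id)^*(A-\id)$ has eigenvalues $\omega^2,\omega^2,0$ for some $\omega\in[0,2]$.

For an orthonormal basis $e_i$ of $T_xM$, let $V_i(s)=\Pi_s\big((1-\tau)e_i+\tau A^{-1}e_i\big)$, where $\tau=s/\ell$. This field equals $e_i$ at both ends. In a parallel frame,
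\[
\sum_i|V_i'|^2=\frac{2\omega^2}{\ell^2},\qquad \sum_iV_i\otimes V_i=\id-\tau(1-\tau)S\ge\Big(1-\frac{\omega^2}4\Big)\id .
\]
The second variation formula and the index lemma now give
\begin{equation}\label{e: second}
\Delta\hat\ell\le\frac{2\omega^2}\ell-\Big(1-\frac{\omega^2}4\Big)I\le\frac{2.1\,\omega^2}\ell-I .
\end{equation}

To bound $\omega$, put $X=\nabla f(x)$. From $\nabla_{c'}\nabla f=\Ric(c')$ and $|\Ric(c')|^2\le\frac R2\Ric(c',c')$ we get
\[
|AX-X|^2\le\Big(\int_c|\Ric(c')|\Big)^2\le I\int_c\frac R2\le\frac I{200\ell}.
\]
The pair $\xi,X$ is almost orthonormal. Indeed $0.99\le|X|^2\le1$, and $|\langle X,\xi\rangle|\le I\le0.005$ because $(f\circ c)'$ vanishes somewhere. The trace of $S$ over any plane is at least $\omega^2$, so
\[
\omega^2\le1.1\big(|A\xi-\xi|^2+|AX-X|^2\big)\le1.1\Big(|\nabla\hat\ell|^2+\frac I{200\ell}\Big).
\]
Inserting this in \eqref{e: second} and using $\ell\ge1$, we find $P\hat\ell=\Delta\hat\ell+\frac I2\le3|\nabla\hat\ell|^2/\ell$. This is equivalent to the assertion.
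\end{proof}

The next proposition says that short loops in almost flat regions force short loops at infinity. With the convention $\sup\emptyset=0$, let
\[
m(\delta)=\lim_{t\to\infty}\ \sup\{\ell(y)^{-2}:f(y)\ge t,\ R(y)\le\delta\}.
\]

\begin{prop}\label{p: loop}
If $r\ge2$, $R(o)\le r^{-2}$ and $\Lambda\ge800$, then
\[
\ell(\phi_{r^2}(o))^{-2}\le15\Lambda r^{-2}+m(2/\Lambda).
\]
\end{prop}

\begin{proof}
With $d$ and $F$ based at $o$, let $v=(10+d-F)/F$ on $\{F>0\}$. We claim that $\ell^{-2}-\Lambda v$ does not attain a positive maximum.

Suppose it does, at $x$. There $d\ge F\ge10\Lambda\ell^2$. Let $y\in B(x,\ell)$. By \eqref{e: support}, convexity of $f$, and \eqref{e: convex},
\[
(d-F)(y)\le d-F+|e-\nabla f|\,\ell+\frac{\ell^2}{2d}\le d-F+\frac d2|e-\nabla f|^2+\frac{\ell^2}d\le2(d-F)+1,
\]
where unmarked quantities are evaluated at $x$. Since $d(y)\ge F/2$, \eqref{e: convex} gives $R(y)\le8v\le\frac1{100}\ell^{-2}$. So Lemma \ref{l: loop} applies at $x$.

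Define $\hat v$ by $F\hat v=10+\hat d-F$. Applying $P$ to this equation and putting $\beta=\frac12-\frac2F\in[\frac14,\frac12]$, we obtain at $x$
\begin{align*}
F\,P\hat v&=\frac2d-(1+v)R+\beta\big\langle\nabla f,\,e-(1+v)\nabla f\big\rangle\\
&\le\frac2d-\beta v-(1-\beta)(1+v)R<0,
\end{align*}
because $v\ge10/d$. Thus $P(\hat\ell^{-2}-\Lambda\hat v)>0$ at a local maximum of $\hat\ell^{-2}-\Lambda\hat v$. This is impossible, and the claim follows.

If the supremum of $\ell^{-2}-\Lambda v$ is positive, a maximizing sequence $y_j$ eventually has $v(y_j)\le1/\Lambda$. Hence $F\ge10$, $d\le2F$ and $R\le2/\Lambda$ at $y_j$. By the claim and upper semicontinuity $y_j\to\infty$, so $f(y_j)\to\infty$. In all cases, therefore, $\ell^{-2}-\Lambda v\le m(2/\Lambda)$. At $\phi_{r^2}(o)$ we have $r^2-1\le F\le d\le r^2$, so $v\le15r^{-2}$.
\end{proof}

\begin{theorem}\label{t: decay}
If $R\to0$ at infinity, then $(M,g)$ is a Bryant soliton.
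\end{theorem}

\begin{proof}
The function $R$ has a maximum, where $\nabla f=0$ by \eqref{e: id}. So the $\Sigma_t$ are spheres, and $\max_{\Sigma_t}K\to0$ by \eqref{e: gauss}. By (B) their injectivity radii tend to infinity, so they cannot converge to a cylinder. Hence every asymptotic limit is $\R^3$, and $m\equiv0$.

Suppose $R\le r^{-2}$ on $B(o,r)$ with $r\ge2$, and put $x=\phi_{r^2}(o)$. Then $B(x,r)\subset\phi_{r^2}(B(o,r))$, so $R\le r^{-2}$ on $B(x,r)$. Proposition \ref{p: loop} gives $\ell(x)\ge cr$. Thus the injectivity radius at $x$ is at least $cr$, and $\operatorname{vol}B(x,r)\ge cr^3$. On $B(o,r)$ the Jacobian of $\phi_{r^2}$ is $\exp\int_0^{r^2}R\circ\phi_s\,ds\le3$. Hence $\operatorname{vol}B(o,r)\ge cr^3$. For $r\le2$ the same bound follows from bounded geometry. Now apply (D).
\end{proof}

\subsection{Existence of a critical point}

\begin{proof}[Proof of Theorem \ref{t: crit}]
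Suppose $f$ has no critical point. Then $a^2:=\sup R$ is not attained. Any sequence along which $R\to a^2$ diverges, and its limit is $\R\times\cigar_a$ based on the axis $\{r=0\}$. As in \cite{Lai}, we reach a contradiction by comparing the circumferences of two cigars.

\emph{Step 1: $\sup_{\{f\ge t\}}R<a^2$ for $t>\inf f$.}
Choose $o$ with $f(o)<t$. By \eqref{e: convex}, $d(o,\cdot)^2$ decreases along $\phi_{-s}$ at rate at least $2(t-f(o))$ while $f\ge t$. So backward trajectories from $\{f\ge t\}$ reach $\Sigma_t$. If the assertion fails, there are thus $x_i\in\Sigma_t$ with $R(x_i)\to a^2$.

Take $\sigma,d_i,q_i$ as in the proof of Lemma \ref{l: limits}. The convex function $f\circ\sigma$ is bounded above by $t$, so $f\le f(o)$ on $\sigma$. Let $w_i$ be a point of $\sigma$ nearest to $x_i$, and put $\delta_i=d(x_i,w_i)$. Then $\delta_i\ge t-f(o)$ and $\delta_i/d_i\to0$, and the segment $x_iw_i$ is orthogonal to $\sigma$. For $y\in\{o,q_i\}$, hinge comparison at $w_i$ and at $x_i$ gives
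\begin{align*}
d(y,x_i)^2&\le d(y,w_i)^2+\delta_i^2,\\
d(y,w_i)^2&\le d(y,x_i)^2+\delta_i^2-2\delta_i\,d(y,x_i)\cos\measuredangle yx_iw_i .
\end{align*}
Hence $\cos\measuredangle yx_iw_i\le\delta_i/d(y,x_i)\to0$ for both choices of $y$. So the segments $x_iw_i$ converge to a non-constant geodesic leaving the axis orthogonally. The limit potential increases strictly along such a geodesic. But $f\le f(x_i)$ on $x_iw_i$ by convexity, a contradiction.

\emph{Step 2: short necks on high level sets.}
Define $l_*$ by $l_*^{-2}=\lim_{\delta\to0}m(\delta)$. It is the least limit of $\ell(y_i)$ over all sequences with $f(y_i)\to\infty$ and $R(y_i)\to0$.

Moving away from the axis of $\R\times\cigar_a$, we find points $o_i\in M$ with asymptotic limit $\R^2\times S^1_{4\pi/a}$. For fixed $r$ we have $\ell(\phi_{r^2}(o_i))\to4\pi/a$. Apply Proposition \ref{p: loop} at $o_i$, and let $i$, $r$, $\Lambda$ tend to infinity in this order. This gives $l_*\le4\pi/a$.

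A sequence $y_i$ realizing $l_*$ has limit $\R^2\times S^1_{l_*}$. So the component $\Sigma^i$ of the level set through $y_i$ contains an almost flat cylinder whose length tends to infinity, and whose central circle $\gamma_i$ has length $|\gamma_i|\to l_*$. Since $\Sigma^i$ is a plane, $\gamma_i$ bounds a compact disk $D_i$, which contains one half of the cylinder.

\emph{Step 3: the tip of $D_i$.}
In this step distances and balls are intrinsic to $\Sigma^i$. Take $q\notin D_i$, let $z_i$ be a point of $D_i$ farthest from $q$, and put $\mu_i=d(q,z_i)/d(q,\gamma_i)$. By choosing $q$ far away we arrange $\mu_i\to1$. Every path from $q$ to $D_i$ crosses $\gamma_i$, so
\[
d(z_i,\gamma_i)\ge\max_{D_i}d(\cdot,\gamma_i)-|\gamma_i|\to\infty .
\]
Write the area form in polar coordinates at $q$ as $J\,ds\,d\vartheta$. Since $K>0$, the ratio $J/s$ is non-increasing in $s$ up to the cut locus. So at a point of $D_i$, the value of $J$ is at most $\mu_i$ times its value where the geodesic from $q$ first meets $\gamma_i$. The integral of the latter values in $\vartheta$ is at most $|\gamma_i|$. For fixed $r$ and large $i$, the ball $B(z_i,r)$ lies in $D_i\cap\{d(q,z_i)-r\le s\le d(q,z_i)\}$. Hence
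\[
\operatorname{Area}B(z_i,r)\le\mu_i|\gamma_i|\,r\to l_*r .
\]

Consider the asymptotic limit at $z_i$, and recall that $f(z_i)\to\infty$. If it is $\R^2\times S^1_l$, then $l\ge l_*$ by the definition of $l_*$. If it is $\R\times\cigar_{a'}$, then $a'<a$ by Step 1, so $b\neq0$ and $4\pi/a'>l_*$. In all three cases the growth rate \eqref{e: growth} exceeds $l_*$, a contradiction.
\end{proof}

\section{Curvature estimates}\label{s: curv}

From now on $p$ is the critical point of $f$, $f(p)=0$, and $d=d(p,\cdot)$. Note that $|\nabla f|\ge c$ on $\{f\ge1\}$, since $|\nabla f|$ increases along $\phi_s$. In view of Theorem \ref{t: decay}, \emph{we assume in Sections \ref{s: curv}--\ref{s: killing} that $R$ does not tend to zero at infinity.}

\subsection{The level sets have bounded width}
Since $\max_{\Sigma_t}R$ is non-increasing, there are $b_0\in(0,1)$ and points $x_t\in\Sigma_t$ with $|\nabla f|(x_t)\le b_0$ for all $t>0$. By \eqref{e: convex},
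\begin{equation}\label{e: slow}
f(x_t)\le b_0\,d(x_t).
\end{equation}
Some asymptotic limit has a cigar factor, so $\inf R=0$. As $R$ decreases along $\phi_s$, it follows that $\min_{\Sigma_t}R\to0$. It also follows that for each $b_1\in(0,1)$ there is an unbounded forward trajectory on which $|\nabla f|\ge b_1$, and hence on which
\begin{equation}\label{e: fast}
f\ge b_1d-C(b_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t: ray}]
If $M$ is not a Bryant soliton, our standing assumption holds. Take $b_1>b_0$. By \eqref{e: slow} and \eqref{e: fast}, the 1-Lipschitz function $f$ oscillates by at least $(b_1-b_0)r-C$ on the sphere $\{d=r\}$ with $r=d(x_t)\to\infty$. So the asymptotic cone is not a ray.
\end{proof}

Convexity is put to the same use in \cite{Fang}. The area bound in the next proof is due to Chu \cite[Theorem 2.3]{Chu}, and the comparison that follows it is the Calabi--Yau volume argument.

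\begin{lem}\label{l: width}
We have $\int_{\{f\le t\}}R\le Ct$ for $t\ge1$. Moreover, there is $C_0$ such that every asymptotic limit is either $\R^2\times S^1_l$ with $l\le C_0$, or $\R\times\cigar_a$ with $4\pi/a\le C_0$ and $b\ne0$.
\end{lem}

\begin{proof}
Since $\dv(\nabla f/|\nabla f|^2)=2\kappa/|\nabla f|^2$, Gauss--Bonnet gives, for $t\ge1$,
\[
\frac d{dt}\int_{\Sigma_t}\frac1{|\nabla f|}=\int_{\Sigma_t}\frac{2\kappa}{|\nabla f|^3}\le C\int_{\Sigma_t}K=4\pi C .
\]
So $\operatorname{Area}\Sigma_t\le Ct$, and $\int_{\{f\le t\}}R=\int_{\Sigma_t}|\nabla f|\le Ct$.

By \eqref{e: slow} and \eqref{e: fast}, $d$ oscillates by at least $ct$ on $\Sigma_t$ for large $t$. So for each $x\in\Sigma_t$ there is $q\in\Sigma_t$ at intrinsic distance $D\ge ct/2$ from $x$. For $r<D$, the intrinsic ball $B(x,r)$ lies in the annulus about $q$ with radii $D\pm r$. By Bishop--Gromov,
\[
\operatorname{Area}B(x,r)\le\Big(1-\frac{(D-r)^2}{(D+r)^2}\Big)\operatorname{Area}\Sigma_t\le\frac{4r}D\,Ct\le C_0r .
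\]
Every asymptotic limit has $|\nabla f|\ge c$, so the lemma follows from \eqref{e: growth}.
\end{proof}

\subsection{The thin part}
Fix a small $\epsilon_1>0$ and let $\TT=\{R<\epsilon_1\}$. This set is preserved by $\phi_s$ for $s\ge0$. By Lemma \ref{l: width}, we can choose $\epsilon_1$ so that for every $x\in\TT$ the soliton on $B(x,100C_0)$ is as close as we wish to some $\R^2\times S^1_l$ with $1\le l\le C_0$. In particular this ball contains none of the points $x_t$, and the following hold.
\begin{itemize}
\item Up to reversal there is exactly one shortest geodesic loop $c_x:[0,1]\to M$ at $x$. It is close to the circle factor. By the implicit function theorem it depends smoothly on $x$, with uniformly bounded derivatives.
\item The level set through $x$ is close to a flat cylinder near $x$. It contains a cross-section $\gamma_x$ through $x$, of length at most $2C_0$, which is $C^1$-close to $c_x$.
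\end{itemize}

The loops $c_x$ can be oriented continuously over $\TT$. Indeed, over $\TT\cap\Sigma_t$ we can orient $\gamma_x$ as the boundary of the disk in $\Sigma_t$ that contains $x_t$. Any closed curve in $\TT$ can be pushed forward along trajectories into a single $\TT\cap\Sigma_t$, so there is no monodromy. We fix an orientation and define
\begin{equation}\label{e: U}
U(x)=\tfrac12\big(c_x'(0)+c_x'(1)\big),\qquad x\in\TT .
\end{equation}
This field is almost orthogonal to $\nabla f$, and $\frac12\le|U|\le2C_0$.

\begin{lem}\label{l: caps}
For $x\in\TT\cap\Sigma_t$, each of the two closed disks in $\Sigma_t$ bounded by $\gamma_x$ contains a point outside $\TT$.
\end{lem}

\begin{proof}
Otherwise the projection of $U$ to $T\Sigma_t$ has no zero on that disk and is almost tangent to its boundary. This contradicts the Poincar\'e--Hopf theorem.
\end{proof}

\subsection{An integral estimate}

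\begin{prop}\label{p: tight}
There is $C$ such that for all $\epsilon\in(0,\epsilon_1)$,
\[
\limsup_{T\to\infty}\frac1T\int_{\{f\le T,\ R<\epsilon\}}R\le C\epsilon .
\]
\end{prop}

\begin{proof}
Let $t_i\to\infty$, and let $y_i$ minimize $R$ on $\Sigma_{t_i}$. Lemma \ref{l: caps} gives points $q_i^\pm\notin\TT$ on the two sides of $\gamma_{y_i}$. Since $R(y_i)\to0$ and $|\nabla\log R|\le1$, their distances to $\gamma_{y_i}$ tend to infinity. So does their distance to each other in $\Sigma_{t_i}$.

The limits at $q_i^\pm$ are non-flat, hence of type (3). A level set of such a limit has metric $ds^2+\varphi^2d\theta^2$, where $ds\ge dr$ and $d\varphi/dr=R/a^2$. Its bounded part $\{R>\epsilon\}$ therefore has total curvature $2\pi(1-d\varphi/ds)|_{R=\epsilon}\ge2\pi(1-\epsilon/a^2)$. Since $K>0$ and $\int_{\Sigma_t}K=4\pi$, we conclude that
\begin{equation}\label{e: K}
\limsup_{t\to\infty}\int_{\Sigma_t\cap\{R<\epsilon\}}K\le C\epsilon .
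\end{equation}

The Lipschitz field $\min(R,\epsilon)\nabla f$ has positive flux through $\Sigma_T$. By the divergence theorem, \eqref{e: id} and Lemma \ref{l: width},
\begin{equation}\label{e: normal}
2\int_{\{f\le T,\ R<\epsilon\}}\Ric(\nabla f,\nabla f)\le\int_{\{f\le T\}}\min(R,\epsilon)\,R\le C\epsilon T .
\end{equation}
On $\{f\ge1\}$ we have $R\le2K+C\Ric(\nabla f,\nabla f)$ by \eqref{e: gauss}. Now combine \eqref{e: K}, the coarea formula and \eqref{e: normal}.
\end{proof}

\subsection{Quadratic curvature decay}

\begin{lem}\label{l: quad}
There are $\epsilon_2\in(0,\epsilon_1)$ and $C$ such that $R\le\epsilon_2$ on $B(x,r)$ implies $R(x)\le Cr^{-2}$.
\end{lem}

\begin{proof}
We use the standard point selection. Let $y$ maximize $(r-d(x,\cdot))\sqrt R$ on $B(x,r)$, with maximum $2N$. It suffices to bound $N$, and we may assume $N\ge1$. Put $s=R(y)^{-1/2}$, which is large when $\epsilon_2$ is small. Then $B(y,Ns)\subset B(x,r)$, and $R\le4s^{-2}$ on $B(y,Ns)$. By \eqref{e: id} and \eqref{e: shi}, on $B(y,s/2)$ we have
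\[
|\nabla R|\le Cs^{-3},\qquad2\Ric(\nabla f,\nabla f)=\Delta R+2|\Ric|^2\le Cs^{-4}.
\]
So for large $s$, \eqref{e: gauss} gives $K\ge\frac18s^{-2}$ on $B(y,c_1s)$, where $c_1\in(0,\frac12)$ is universal. We choose $\epsilon_2$ so that also $C_0\le c_1s/2$.

Lemma \ref{l: caps} gives points outside $B(y,Ns)$ on both sides of $\gamma_y$. A shortest path between them in the level set meets $\gamma_y$, at a point within $C_0$ of $y$. It continues for length at least $Ns/2$ in both directions. Let $\psi$ be the tent function on the path that is $1$ at this point and vanishes at distance $Ns/2$ from it. By the second variation formula,
\[
\frac{c_1}{32s}\le\int K\psi^2\le\int(\psi')^2=\frac4{Ns}.
\]
Hence $N\le128/c_1$.
\end{proof}

Put
\[
\eta=\epsilon_2/12,\qquad\rho=f-(1-\eta)d,\qquad\Omega=\{\rho>32/\eta\}.
\]
Then $\rho\le d$, and $\sup\rho=\infty$ by \eqref{e: fast}. For $x\in\Omega$, on the ball $B(x,\eta d(x))$ we have $d-f\le3\eta d(x)$ and $d\ge d(x)/2$. So $R\le\epsilon_2$ there by \eqref{e: convex}. By \eqref{e: convex} and Lemma \ref{l: quad},
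\begin{equation}\label{e: cone}
R\le2\eta<\epsilon_1/2\qquad\text{and}\qquad R\le Cd^{-2}\qquad\text{on }\Omega .
\end{equation}

\section{Construction of an approximating Killing field}\label{s: approx}

\subsection{The field away from the edges}

\begin{lem}\label{l: U}
The field \eqref{e: U} satisfies $|\LL_Ug|+|LU|\le CR$ on $\TT$.
\end{lem}

\begin{proof}
Along $c=c_x$ we have $|\Rm|+|\nabla\Rm|\le CR(x)$, by \eqref{e: shi} and $|\nabla\log R|\le1$. Let $\Pi_\tau$ be parallel transport along $c$, and let $A=\Pi_1$. Moving $x$ in the direction $w$ produces the Jacobi field $J$ with $J(0)=J(1)=w$. The function $j=\Pi_\tau^{-1}J$ satisfies
\[
j(0)=w,\qquad j(1)=A^{-1}w,\qquad j''=-\Pi_\tau^{-1}\Rm(J,c')c' .
\]
Since $2\nabla_wU=j'(0)+Aj'(1)$, Taylor's formula gives
\[
2\nabla U=A^{-1}-A+E,\qquad E(w)=\int_0^1\big(\tau A-(1-\tau)\id\big)j''\,d\tau .
\]
The integrand is $\Rm$ contracted with factors that are bounded together with their first derivatives in $x$. So $|E|+|\nabla E|\le CR$. As $A^{-1}-A$ is skew-symmetric, $|\LL_Ug|\le CR$.

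The derivative $\nabla_wA$ of the holonomy is an integral of parallel transports of $\Rm(c',J)$. So $|\nabla A|\le CR$, and hence $|\Delta U|\le CR$. Finally, $|A^{\pm1}\nabla f-\nabla f|\le\int_0^1|\Ric(c')|\,d\tau\le CR$, and hence $|\nabla_{\nabla f}U|\le CR$.
\end{proof}

\subsection{Extending the field across the edges}

\begin{prop}\label{p: approx}
For every $\delta>0$ there is a smooth vector field $U_\delta$ on $M$ such that
\begin{enumerate}
\item $|U_\delta|\le C$, with $C$ independent of $\delta$;
\item $U_\delta=U$ on $\Omega$;
\item $\limsup_{T\to\infty}\frac1T\int_{\{f\le T\}}|\LL_{U_\delta}g|\le\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
On $M\setminus\{p\}$ we have $|\nabla\log R|<|\nabla f|$, so $\alpha=R+|\nabla\log R|^2$ lies in $(0,1)$. Define
\[
Y=\frac{4\pi}{\alpha\sqrt{1-\alpha}}\ \nabla f\times\nabla\log R .
\]

We first look at $Y$ and $U$ on a limit $\R\times\cigar_a$ allowed by Lemma \ref{l: width}. There $\alpha=a^2$, and $Y=\pm2\pi\partial_\theta$ is a Killing field of norm at most $C_0$. Near a point $x$ with $R(x)<\epsilon_1$, the metric $dz^2+dr^2+4a^{-2}(1-R/a^2)d\theta^2$ differs by $O(R(x))$, with derivatives, from the flat metric $dz^2+dr^2+4a^{-2}d\theta^2$. For the flat metric, \eqref{e: U} gives $\pm2\pi\partial_\theta$. Since $\epsilon_1$ is small, the implicit function theorem gives $|U\mp Y|\le CR$ and $\pm\langle U,Y\rangle>0$ on $\{R<\epsilon_1\}$. The sign is constant because this set is connected. Also, there is $D$ such that in all these limits every point is within $D-1$ of $\{R<\epsilon_1/4\}$.

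Now fix $\epsilon<\epsilon_1/4$. Every divergent sequence in $\{R>\epsilon/2\}$ has a limit of the above kind, and $Y$ and $U$ converge along with it. So if $t=t(\epsilon)$ is large, the following hold at each point $x$ of $\{f>t,\ R>\epsilon/2\}$:
\begin{itemize}
\item $|Y|\le2C_0$ and $|\LL_Yg|\le\epsilon R$;
\item $\langle U,Y\rangle$ has a single sign $\iota(x)$ on the non-empty set $B(x,D)\cap\{R<\epsilon_1/2\}$;
\item if $R(x)\le2\epsilon$, then $|U-\iota Y|\le CR$, with $C$ independent of $\epsilon$.
\end{itemize}
The sign $\iota$ is locally constant, since the sets defining it overlap for nearby points. By \eqref{e: cone} we may also assume $R\le\epsilon$ on $\Omega\cap\{f>t\}$.

Let $\chi=\chi_0(R/\epsilon)$, where $\chi_0$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla\chi|\le C$, because $|\nabla R|\le R$. On $\{f>t\}$ put $U'=\chi U+(1-\chi)\iota Y$. By Lemma \ref{l: U} and the properties above,
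\[
|\LL_{U'}g|\le CR\,\mathbf 1_{\{R<2\epsilon\}}+\epsilon R .
\]
Let $U''$ be a fixed bounded smooth field on $M$ that equals $U$ on $\{R\le\epsilon_1/2\}$. Interpolate from $U''$ to $U'$ across the compact set $\{t+1\le f\le t+2\}$. The result satisfies (1) and (2). By Proposition \ref{p: tight} and Lemma \ref{l: width}, the left side of (3) is at most $C\epsilon$, and we choose $\epsilon\le\delta/C$.
\end{proof}

\section{Construction of a Killing field}\label{s: killing}

\subsection{An integral estimate for the Lie derivative}
For a symmetric 2-tensor $h$ let $\Rm(h)$ denote the usual action of the curvature, normalized by $\Rm(g)=\Ric$. Let $k>0$ be the least sectional curvature at each point. In an orthonormal eigenbasis of $h$, with eigenvalues $h_i$ and sectional curvatures $K_{ij}$,
\begin{equation}\label{e: alg}
2\langle\Rm(h),h\rangle=4\sum_{i<j}K_{ij}h_ih_j\le2\sum_{i<j}K_{ij}(h_i^2+h_j^2)\le(R-2k)|h|^2 .
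\end{equation}

We also need the identity behind \cite[Theorem 4.1]{Brendle}: for any vector field $W$ and $h=\LL_Wg$,
\begin{equation}\label{e: comm}
\LL_{LW}g=Lh+2\Rm(h).
\end{equation}
To check it, recall that the linearization of the Ricci tensor gives $\Delta_Lh=\LL_{\Delta W+\Ric(W)}g-2\LL_W\Ric$, where $\Delta_L$ is the Lichnerowicz Laplacian. The soliton equation gives $2\LL_W\Ric=\LL_{\nabla f}h-\LL_{[\nabla f,W]}g$ and $[\nabla f,W]=\nabla_{\nabla f}W-\Ric(W)$. Hence $\LL_{LW}g=\Delta_Lh+\LL_{\nabla f}h$, and the Ricci terms on the right cancel.

\begin{lem}\label{l: L1}
Let $Z$ be a bounded smooth vector field and let $0<\lambda\le1$. There is a smooth solution of
\[
\lambda W-LW=\lambda Z
\]
whose $C^{1,1/2}$-norm on unit balls is at most $C\sup|Z|$, with $C$ independent of $\lambda$. It satisfies
\[
\int_Mk\,|\LL_Wg|\,e^{-\lambda f/2}\le\frac\lambda2\int_M|\LL_Zg|\,e^{-\lambda f/2}.
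\]
\end{lem}

\begin{proof}
The operator $\lambda-L$ is coercive for the measure $e^f\,d\textnormal{vol}$. So we can solve the equation on $\{f\le T\}$ with zero boundary values. The maximum principle for $|W|^2$ gives $|W|\le\sup|Z|$. By interior estimates we may let $T\to\infty$, and we obtain a solution with the stated bound.

Put $h=\LL_Wg$ and $h_0=\LL_Zg$. By \eqref{e: comm}, $Lh=\lambda h-2\Rm(h)-\lambda h_0$. Kato's inequality and \eqref{e: alg} give, in the sense of distributions,
\[
\dv\big(\nabla|h|+|h|\nabla f\big)=L|h|+R|h|\ge(\lambda+2k)|h|-\lambda|h_0| .
\]
We test this with $\psi=e^{-\lambda f/2}$. To justify doing so, multiply $\psi$ by $\chi_0(f/T)$ and let $T\to\infty$. The error terms vanish because $h$, $\nabla f$ and $\Delta f$ are bounded and $\psi$ is integrable. Since
\[
\Delta\psi-\langle\nabla f,\nabla\psi\rangle=\Big(-\frac\lambda2R+\Big(\frac{\lambda^2}4+\frac\lambda2\Big)|\nabla f|^2\Big)\psi\le\lambda\psi,
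\]
we get $\lambda\int|h|\psi\ge\int(\lambda+2k)|h|\psi-\lambda\int|h_0|\psi$. This is the assertion.
\end{proof}

\subsection{A non-zero limit}

\begin{theorem}\label{t: killing}
There is a non-zero Killing field on $M$.
\end{theorem}

\begin{proof}
Let $\delta\in(0,1)$ and $H(T)=\int_{\{f\le T\}}|\LL_{U_\delta}g|$. By Proposition \ref{p: approx}(3) we can choose $\lambda\in(0,\delta)$ so small that
\[
\frac\lambda2\int_M|\LL_{U_\delta}g|\,e^{-\lambda f/2}=\frac{\lambda^2}4\int_0^\infty H(T)e^{-\lambda T/2}\,dT\le2\delta .
\]
Let $W_\delta$ be given by Lemma \ref{l: L1} with $Z=U_\delta$. As $\delta\to0$, a subsequence converges in $C^1_{loc}$ to a field $W$ with $\int k|\LL_Wg|=0$. So $W$ is a Killing field. It is smooth because $LW=0$ weakly.

We claim that there is $C_1$, independent of $\delta$, such that
\begin{equation}\label{e: close}
|W_\delta-U|\le C_1/\rho\qquad\text{on }\Omega .
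\end{equation}
Since $|U|\ge\frac12$ and $\sup\rho=\infty$, this implies $W\ne0$.

On $\Omega$ we have $(L-\lambda)(W_\delta-U)=-LU$. By Lemma \ref{l: U} and \eqref{e: cone}, wherever $W_\delta\neq U$,
\[
(L-\lambda)|W_\delta-U|\ge-|LU|\ge-C_2\rho^{-2}.
\]
At $x\in\Omega$ the function $\hat\rho=f-(1-\eta)\hat d$ touches $\rho$ from below. It satisfies $L\hat\rho\ge\eta-2/d\ge\eta/2$ and $|\nabla\hat\rho|\le2$ at $x$, so
\[
L(1/\hat\rho)\le-\frac\eta{2\rho^2}+\frac8{\rho^3}\le-\frac\eta{4\rho^2}.
\]
Choose $C_1>4C_2/\eta$ so large that \eqref{e: close} holds on $\partial\Omega$ for all $\delta$. For $\mu>0$, the function
\[
\Phi=|W_\delta-U|-C_1/\rho-\mu(f+1/\lambda)
\]
is negative on $\partial\Omega$ and near infinity. Suppose it has a positive maximum at $x\in\Omega$. Replacing $\rho$ by $\hat\rho$, we get a smooth function $\hat\Phi$ with a positive local maximum at $x$. But $(L-\lambda)(f+1/\lambda)=-\lambda f\le0$, so the inequalities above give $(L-\lambda)\hat\Phi>0$ at $x$, a contradiction. Hence $\Phi\le0$, and \eqref{e: close} follows as $\mu\to0$.
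\end{proof}

\section{Proof of the O(2)-symmetry}\label{s: O2}

\begin{proof}[Proof of Theorem \ref{t: main}]
By (A) we may assume $\sec>0$. By Theorem \ref{t: crit}, $f$ has a critical point $p$. By Theorems \ref{t: decay} and \ref{t: killing}, there is a non-zero Killing field $W$, whether or not $R\to0$.

\emph{The circle action.}
Every isometry $\psi$ fixes $p$, the unique maximum of $R$. The function $f\circ\psi-f$ has zero Hessian and vanishes to first order at $p$, so $f\circ\psi=f$. Thus
\[
W(p)=0,\qquad\langle W,\nabla f\rangle=0,\qquad[W,\nabla f]=0 .
\]
An isometry fixing $p$ is determined by its differential there. So after scaling, $W$ generates an effective action of $\R/2\pi\mathbb Z$. In normal coordinates on a small ball $B$ about $p$, this action is the rotation about an axis.

The action commutes with $\phi_s$, and $\phi_{-s}$ moves any compact set into $B$ for large $s$. It follows that the zero set $\Gamma$ of $W$ is connected and one-dimensional, hence a complete geodesic. It also follows that the action is free on $M\setminus\Gamma$, and that every closed curve in $M\setminus\Gamma$ is homotopic there to a multiple of an orbit.

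\emph{The twist vanishes.}
Write $\nabla_XW=V\times X$, and let $\tau=\langle V,W\rangle$. Up to a constant factor, $\tau$ is $*(W^\flat\wedge dW^\flat)$. In dimension 3 the curvature identity for a Killing field reads $\nabla_XV=\pm(\frac R2\id-\Ric)(X\times W)$, with a fixed sign that plays no role. Also $\Ric(W)=\nabla_W\nabla f=\nabla_{\nabla f}W=V\times\nabla f$. Therefore
\[
X\tau=\mp\langle X\times W,\Ric(W)\rangle=\mp\langle X\times W,V\times\nabla f\rangle=\pm\tau\,\langle X,\nabla f\rangle .
\]
So $\tau e^{\mp f}$ is constant. It vanishes at $p$, so $\tau\equiv0$.

\emph{The reflection.}
On $M\setminus\Gamma$ the invariant form $\vartheta=W^\flat/|W|^2$ satisfies $\vartheta(W)=1$, $i_Wd\vartheta=0$ and $\vartheta\wedge d\vartheta=0$. Hence it is closed, and its periods lie in $2\pi\mathbb Z$. So $\vartheta=d\theta$ for an equivariant map $\theta:M\setminus\Gamma\to\R/2\pi\mathbb Z$. With $N=\theta^{-1}(0)$, the action identifies $M\setminus\Gamma$ with $N\times S^1$, and
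\[
g=g_N+|W|^2d\theta^2 .
\]
The map $\theta\mapsto-\theta$ is an isometry of this warped product. Since $\Gamma$ has codimension two, $M$ is the metric completion of $M\setminus\Gamma$. So the map extends to an isometry of $M$, which is smooth by the Myers--Steenrod theorem. It preserves every orbit, so it fixes $\Gamma$ pointwise. Together with the rotations it generates the required $O(2)$-action.
\end{proof}

\end{document}
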